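\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\cont}{\mathfrak c}
\newcommand{\supp}{\operatorname{supp}}

\subjclass[2020]{54A25, 54D30, 54B10}
\keywords{tightness, $\sigma$-countably tight, homogeneous, power homogeneous, compact,
$G_\delta$-modification, $\pi$-character, elementary submodel}

\title[$\sigma$-countably tight homogeneous compacta]{On the cardinality of $\sigma$-countably tight homogeneous compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A space is $\sigma$-countably tight if it is a union of countably many subspaces of countable
tightness. Juh\'asz and van Mill asked in \cite{JM} whether every infinite homogeneous
$\sigma$-countably tight compactum has cardinality $\cont$.

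We prove that it does. More generally, a power homogeneous compactum that is covered by $\kappa^+$
subspaces of tightness at most $\kappa$ has at most $2^\kappa$ points, and under GCH the number
$\kappa^+$ is best possible. The main step needs no homogeneity: if a compactum is covered by
$2^\kappa$ subspaces of tightness at most $\kappa$, then its $G_\kappa$-modification has
Lindel\"of degree at most $2^\kappa$.
\end{abstract}

\maketitle

\section{Introduction}

A space is \emph{$\sigma$-countably tight} if it is a union of countably many subspaces of countable
tightness. As $\omega_1+1$ shows, a compactum, i.e.\ a compact $T_2$ space, may have this property
without being countably tight. De la Vega \cite{V} solved an old problem of Arhangel'skii by proving
$|X|\le 2^{t(X)}$ for homogeneous compacta. This was extended in \cite{AMR} to \emph{power
homogeneous} compacta, those that have a homogeneous power. Juh\'asz and van Mill \cite{JM} then
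showed that an infinite homogeneous compactum has cardinality $\cont$ if it is a union of finitely
many countably tight subspaces, or of countably many \emph{dense} ones. They left the following
question open: Does every infinite homogeneous $\sigma$-countably tight compactum have
cardinality $\cont$?

Later work retained some form of the density assumption. Bella and Spadaro \cite{BS} reproved the
dense case by means of the $G_\delta$-modification, and Carlson \cite{C} extended it to power
homogeneous compacta. Bella and Carlson \cite{BC} proved $|X|\le 2^{wt(X)\cdot\pi\chi(X)}$ for
homogeneous compacta. Here the weak tightness $wt(X)$ is the least infinite $\kappa$ such that $X$ is
covered by at most $2^\kappa$ subspaces $Y$ of tightness at most $\kappa$, each so dense that every
point of $X$ is in the closure of a subset of $Y$ of size at most $2^\kappa$. To our knowledge the
general question has remained open.

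We give an affirmative answer in ZFC, and we get more than was asked: the number of subspaces may be
$\omega_1$, power homogeneity is enough, and the same holds for higher cardinals. We also remove the
density requirement from the theorem of Bella and Carlson.

Our starting point is the proof by Dow, Juh\'asz, Soukup, Szentmikl\'ossy and Weiss
\cite[Theorem 2.1]{DJSSW} that $t(X_\delta)\le 2^{t(X)}$ for regular Lindel\"of spaces. They take an
elementary submodel $M$ closed under $t(X)$-sequences. Each point in the closure of a subset of
$X\cap M$ then lies in the closure of a small set that is an \emph{element} of $M$, and so the open
sets needed to handle that point can be found in $M$. If $X$ is merely a union of subspaces of small
tightness, there is no reason for all points of $\overline{X\cap M}$ to behave like this. We show that
enough of them do. They are found with the help of a maximal centered family, a device familiar from
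Gryzlov's theorem on compact $T_1$ spaces \cite{G}.

Our notation for cardinal functions is that of \cite{J}, and \cite{D} contains all that we need about
elementary submodels. Spaces are non-empty and $\kappa$ is always an infinite cardinal. A
\emph{$G_\kappa$-set} is an intersection of at most $\kappa$ open sets. These sets form a base of the
\emph{$G_\kappa$-modification} $X_\kappa$ of $X$, written $X_\delta$ when $\kappa=\omega$. Recall that
in a compactum every non-empty $G_\kappa$-set includes a non-empty closed one. We call a cover
$\mc Y$ of a space \emph{$\kappa$-tight} if $t(Y)\le\kappa$ for all $Y\in\mc Y$. Since tightness is
monotone, the traces of such a cover on any subspace again form a $\kappa$-tight cover. A bar always
denotes closure in the original topology.

\section{A bound for the Lindel\"of degree of $G_\kappa$-modifications}

Given a space $X$ and a $\kappa$-tight cover $\mc Y$ of it, fix a sufficiently large regular cardinal
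$\theta$. An elementary submodel $M$ of $H(\theta)$ will be called \emph{suitable} if it has
cardinality $2^\kappa$, is closed under $\kappa$-sequences, contains all ordinals $\le 2^\kappa$, and
contains $X$, its topology and $\mc Y$. Every subset of $H(\theta)$ of size at most $2^\kappa$ is
included in a suitable model. If $M$ is suitable, then every element of $M$ of size at most
$2^\kappa$ is a subset of $M$.

\begin{theorem}\label{tm:point}
Let $X$ be a compactum with a $\kappa$-tight cover $\mc Y$ of size at most $2^\kappa$, and let $M$ be
suitable. Then for every $q\in X$ there are a set $B\in[X\cap M]^{\le\kappa}$ and a point
$p\in\overline B$ such that $p$ belongs to every closed set $F\in M$ with $q\in F$.
\end{theorem}

\begin{proof}
Put $\mu=2^\kappa$, and for $A\subset X$ let
\[
A^*=\bigcup\{\overline C: C\in[A]^{\le\mu}\}.
\]
Call $A$ \emph{$\mu$-closed} if $A^*=A$. Closed sets are $\mu$-closed, and so is every set of the form
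$A^*$, because $\mu\cdot\mu=\mu$. As $|M|=\mu$, we have
\begin{equation}\label{eq:one}
\overline{F\cap M}\subset F\quad\text{for every $\mu$-closed set } F.
\end{equation}
We also have
\begin{equation}\label{eq:two}
A^*\cap M\subset\overline{A\cap M}\quad\text{for every } A\in M \text{ with } A\subset X.
\end{equation}
Indeed, if $x\in A^*\cap M$, then by elementarity there is $C\in[A]^{\le\mu}\cap M$ with
$x\in\overline C$, and this $C$ is a subset of $M$.

Let $\mc C$ be the family of all $\mu$-closed subsets of $X$ that belong to $M$. By Zorn's lemma, the
family $\{F\in\mc C:q\in F\}$ extends to a maximal centered subfamily $\mc F$ of $\mc C$. The
intersection of finitely many members of $\mc F$ is a non-empty element of $M$, so it meets $M$.
Thus $\{F\cap M:F\in\mc F\}$ is centered, and by compactness we may pick
\[
p\in\bigcap\{\overline{F\cap M}:F\in\mc F\}.
\]
By \eqref{eq:one} we have $p\in\bigcap\mc F$. In particular, $p$ lies in every closed set of $M$ that
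contains $q$.

Choose $Y\in\mc Y$ with $p\in Y$. Since $|\mc Y|\le\mu$, we have $Y\in M$, and hence $Y^*\in\mc C$.
The point $p$ belongs to all members of $\mc F\cup\{Y^*\}$, so the maximality of $\mc F$ gives
$Y^*\in\mc F$. The choice of $p$ and \eqref{eq:two} now yield
\[
p\in\overline{Y^*\cap M}\subset\overline{Y\cap M}.
\]
Finally, $p\in Y$ and $t(Y)\le\kappa$, so $p\in\overline B$ for some $B\in[Y\cap M]^{\le\kappa}$.
\end{proof}

Pytkeev \cite{P} proved that $L(X_\kappa)\le 2^\kappa$ holds for all compacta of tightness at most
$\kappa$. This is the case $|\mc Y|=1$ of the next result.

\begin{theorem}\label{tm:L}
If a compactum $X$ has a $\kappa$-tight cover $\mc Y$ of size at most $2^\kappa$, then
$L(X_\kappa)\le 2^\kappa$.
\end{theorem}

\begin{proof}
Let $\mc G$ be a cover of $X$ by $G_\kappa$-sets, and take a suitable $M$ with $\mc G\in M$. It is
enough to show that $\mc G\cap M$ covers $X$. So fix $q\in X$, and let $B$ and $p$ be given by
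Theorem \ref{tm:point}. Since $M$ is closed under $\kappa$-sequences, $B\in M$.

The subspace $\overline B$ is regular and has density at most $\kappa$, so it has a base of size at
most $2^\kappa$. The intersections of at most $\kappa$ members of this base form a base of the
$G_\kappa$-modification of $\overline B$, and there are at most $(2^\kappa)^\kappa=2^\kappa$ of them.
Hence $\overline B$ is covered by some $\mc G'\subset\mc G$ with $|\mc G'|\le 2^\kappa$. By
elementarity we may take $\mc G'\in M$, and then $\mc G'\subset M$. So there is $G\in\mc G\cap M$ with
$p\in G$.

Write $G=\bigcap\mc U$, where $\mc U\in M$ is a family of at most $\kappa$ open sets. Then
$\mc U\subset M$. If $q\notin U$ for some $U\in\mc U$, then $X\setminus U$ is a closed set of $M$ that
contains $q$ but not $p$, contrary to the choice of $p$. Therefore $q\in G$.
\end{proof}

The bound is attained by the cube $\{0,1\}^\kappa$, whose $G_\kappa$-modification is discrete. For
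$\kappa=\omega$ we see that every cover of a $\sigma$-countably tight compactum by $G_\delta$-sets has
a subcover of size at most $\cont$. We do not know whether the tightness bound of \cite{DJSSW}
generalizes in the same way.

\medskip

PROBLEM 1. Does $t(X_\delta)\le\cont$ hold for every $\sigma$-countably tight compactum $X$?

\medskip

To make use of Theorem \ref{tm:L} we need $G_\kappa$-sets that are small in some sense. These come
from a second application of Theorem \ref{tm:point}.

\begin{theorem}\label{tm:small}
If a compactum $X$ has a $\kappa$-tight cover $\mc Y$ of size at most $2^\kappa$, then there are a
non-empty $G_\kappa$-set $H$ and a set $S\in[X]^{\le 2^\kappa}$ with $H\subset\overline S$.
\end{theorem}

\begin{proof}
Suppose not. By recursion on $\alpha<\kappa^+$ we choose a decreasing sequence of non-empty closed
$G_\kappa$-sets $H_\alpha$ and an increasing sequence of suitable models $M_\alpha$. At stage $\alpha$
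put $S_\alpha=X\cap\bigcup_{\beta<\alpha}M_\beta$, so that $|S_\alpha|\le 2^\kappa$. The set
$X\cap\bigcap_{\beta<\alpha}H_\beta$ is a $G_\kappa$-set, non-empty by compactness, so it is not
included in $\overline{S_\alpha}$. Hence it has a non-empty closed $G_\kappa$-subset $H_\alpha$ that
misses $\overline{S_\alpha}$. Let $M_\alpha$ be a suitable model that includes all earlier ones and
contains $H_\alpha$.

Since $\kappa^+$ is regular and $\kappa^+\le 2^\kappa$, the union $M$ of these models is suitable.
Apply Theorem \ref{tm:point} to $M$ and a point $q\in\bigcap_{\alpha<\kappa^+}H_\alpha$. The resulting
point $p$ lies in every $H_\alpha$. But the set $B$ is included in some $S_\alpha$, and then
$p\in\overline{S_\alpha}\cap H_\alpha=\emptyset$, a contradiction.
\end{proof}

\section{Bounds for the cardinality of homogeneous compacta}

We begin with the inequality of Bella and Carlson, now for covers whose members need not be dense.

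\begin{theorem}\label{tm:hom}
If a homogeneous compactum $X$ has a $\kappa$-tight cover of size at most $2^\kappa$, then
$d(X)\le 2^\kappa$ and $|X|\le 2^{\kappa\cdot\pi\chi(X)}$.
\end{theorem}

\begin{proof}
By Theorem \ref{tm:small} and homogeneity, each point of $X$ lies in a $G_\kappa$-set that is included
in the closure of a set of size at most $2^\kappa$. By Theorem \ref{tm:L}, at most $2^\kappa$ of these
$G_\kappa$-sets cover $X$. Hence $X$ has a dense subset $D$ with $|D|\le 2^\kappa$.

It remains to apply the known inequality $|X|\le d(X)^{\pi\chi(X)}$, see \cite{R}, whose proof for
homogeneous spaces we recall. Fix $a\in X$ and a local $\pi$-base $\mc U$ at $a$ with
$|\mc U|\le\pi\chi(X)$. For $x\in X$ choose a homeomorphism $h_x$ of $X$ with $h_x(a)=x$, and a
function $d_x:\mc U\to D$ with $d_x(U)\in h_x[U]$ for all $U\in\mc U$. If $V$ and $W$ are disjoint
neighborhoods of $x$ and $y$, then some $U\in\mc U$ is included in $h_x^{-1}[V]\cap h_y^{-1}[W]$, and
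so $d_x(U)\ne d_y(U)$. Thus $x\mapsto d_x$ is injective.
\end{proof}

Next we bound the $\pi$-character. For $\sigma$-countably tight compacta the following result is due
to Juh\'asz and van Mill \cite{JM}. Note that we allow $\kappa^+$ subspaces, and not only $\kappa$.
We shall use this theorem of Shapirovskii \cite{S}, see also \cite{J}: if all points of a compactum
have $\pi$-character greater than $\kappa$, then some closed subspace of it can be mapped continuously
onto $\{0,1\}^{\kappa^+}$.

\begin{theorem}\label{tm:pi}
If a compactum $X$ has a $\kappa$-tight cover of size at most $\kappa^+$, then the set
$\{x\in X:\pi\chi(x,X)\le\kappa\}$ is dense in $X$.
\end{theorem}

\begin{proof}
If $V$ is open and $x\in\overline V$, then $\pi\chi(x,X)\le\pi\chi(x,\overline V)$, as one sees by
intersecting the members of a local $\pi$-base in $\overline V$ with $V$. Since the hypothesis passes
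to $\overline V$ and $X$ is regular, it suffices to find a single point of $\pi$-character at most
$\kappa$.

Suppose that there is none. Then we have a closed set $F\subset X$ and a continuous surjection
$f:F\to\{0,1\}^{\kappa^+}$. For $J\subset\kappa^+$ and $x\in F$ write $f_J(x)=f(x)\restriction J$. List
the cover as $\{Y_\xi:\xi<\kappa^+\}$, and partition $\kappa^+$ into sets $I_\xi$, $\xi<\kappa^+$, each
of size $\kappa^+$. We shall define a decreasing sequence of closed sets $F_\xi\subset F$ and finite
sets $a_\xi\subset\kappa^+$, for $\xi<\kappa^+$, so that
\begin{enumerate}
\item[(i)] $F_\xi\cap Y_\xi=\emptyset$;
\item[(ii)] $f_{J_\xi}[F_\xi]=\{0,1\}^{J_\xi}$, where
$J_\xi=\kappa^+\setminus\bigcup_{\eta\le\xi}(I_\eta\cup a_\eta)$.
\end{enumerate}
This will be a contradiction: the sets $F_\xi$ are non-empty by (ii), so they have a common point,
and by (i) that point lies in no $Y_\xi$.

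At stage $\xi$ put
\[
K=F\cap\bigcap_{\eta<\xi}F_\eta,\qquad
J=\kappa^+\setminus\bigcup_{\eta<\xi}(I_\eta\cup a_\eta),\qquad I=I_\xi\cap J.
\]
The map $f_J$ sends $F$ and each earlier $F_\eta$ onto $\{0,1\}^J$. These sets decrease, so by
compactness $f_J[K]=\{0,1\}^J$. At most $\kappa$ elements of $I_\xi$ have been removed, so
$|I|=\kappa^+$. Let
\[
A=\bigl\{y\in Y_\xi\cap K: |\{i\in I:f(y)(i)=1\}|\le\kappa\bigr\}.
\]

Assume first that $f_J[A]$ is dense in $\{0,1\}^J$, so that $f_J[\overline A]=\{0,1\}^J$. Put
$a_\xi=\emptyset$ and
\[
F_\xi=\{x\in\overline A: f(x)(i)=1\text{ for all } i\in I\}.
\]
Then (ii) holds because $J_\xi=J\setminus I$. If $y\in\overline A\cap Y_\xi$, then $y\in\overline B$
for some $B\in[A]^{\le\kappa}$, since $t(Y_\xi)\le\kappa$. There is $i\in I$ with $f(b)(i)=0$ for all
$b\in B$. Hence $f(y)(i)=0$ and $y\notin F_\xi$. This proves (i).

Assume now that $f_J[A]$ is not dense. Then there are a finite set $a_\xi\subset J$ and a function
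$\varepsilon:a_\xi\to\{0,1\}$ such that $f(y)$ does not extend $\varepsilon$ for any $y\in A$. Put
\[
F_\xi=\{x\in K: f(x)\text{ extends }\varepsilon\text{ and }f(x)(i)=0
\text{ for all } i\in I\setminus a_\xi\}.
\]
Here (ii) holds because $J_\xi=J\setminus(I\cup a_\xi)$. A point of $F_\xi\cap Y_\xi$ would belong to
$A$, which is impossible by the choice of $\varepsilon$. So (i) holds as well.
\end{proof}

In a homogeneous space all points have the same $\pi$-character. As $\kappa^+\le 2^\kappa$, Theorems
\ref{tm:hom} and \ref{tm:pi} together give the following.

\begin{corollary}\label{co:hom}
If a homogeneous compactum $X$ is a union of at most $\kappa^+$ subspaces of tightness at most
$\kappa$, then $|X|\le 2^\kappa$.
\end{corollary}

The case $\kappa=\omega$ answers the question of Juh\'asz and van Mill.

\begin{corollary}\label{co:JM}
Let $X$ be an infinite homogeneous compactum that is $\sigma$-countably tight, or just a union of
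$\omega_1$ countably tight subspaces. Then $|X|=\cont$. If $\cont<2^{\omega_1}$, then $X$ is first
countable.
\end{corollary}

\begin{proof}
Corollary \ref{co:hom} gives $|X|\le\cont$. By the \v Cech--Posp\'\i\v sil theorem, see \cite{J}, a
compactum in which every point has character at least an infinite cardinal $\lambda$ has at least
$2^\lambda$ points. Our space has no isolated points, so $|X|\ge\cont$. If it is not first countable,
then by homogeneity all its points have uncountable character, and so
$\cont=|X|\ge 2^{\omega_1}$.
\end{proof}

One cannot replace $\kappa^+$ by $\kappa^{++}$ in Corollary \ref{co:hom}. Indeed, under GCH the
homogeneous compactum $\{0,1\}^{\kappa^+}$ has $\kappa^{++}>2^\kappa$ points, and its singletons form a
$\kappa$-tight cover. When CH fails, our results leave two questions open.

\medskip

PROBLEM 2. Is it provable in ZFC that a homogeneous compactum which is a union of $\cont$ countably
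tight subspaces has at most $\cont$ points?

\medskip

PROBLEM 3. Is it consistent that some homogeneous $\sigma$-countably tight compactum has uncountable
tightness? By Corollary \ref{co:JM} this would require $\cont=2^{\omega_1}$.

\section{A bound for the cardinality of power homogeneous compacta}

In this section we show that power homogeneity suffices in Corollary \ref{co:hom}. For this we need
smaller $G_\kappa$-sets than those of Theorem \ref{tm:small}. Call a set \emph{$\kappa$-subseparable}
if it is included in the closure of a set of size at most $\kappa$. For $\sigma$-countably tight
compacta the next result is again due to Juh\'asz and van Mill \cite{JM}. Its proof is a variant of
the classical construction of a free sequence.

\begin{theorem}\label{tm:sub}
If a compactum $X$ has a $\kappa$-tight cover of size at most $\kappa^+$, then $X$ has a non-empty
$\kappa$-subseparable $G_\kappa$-set.
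\end{theorem}

\begin{proof}
Suppose not, and list the cover as $\{Y_\xi:\xi<\kappa^+\}$. By recursion on $\alpha<\kappa^+$ we
choose decreasing non-empty closed $G_\kappa$-sets $H_\alpha$, points $x_\alpha\in H_\alpha$ and sets
$S_\alpha\in[H_\alpha]^{\le\kappa}$. At stage $\alpha$ the $G_\kappa$-set
\[
K_\alpha=\Bigl(X\cap\bigcap_{\beta<\alpha}H_\beta\Bigr)\setminus
\overline{\bigcup_{\beta<\alpha}S_\beta}
\]
is non-empty, by compactness and our assumption. Let $H_\alpha$ be a non-empty closed
$G_\kappa$-subset of $K_\alpha$, chosen to be disjoint from $Y_\alpha$ if that is possible.

Consider any $\xi\le\alpha$ with $Y_\xi\cap H_\xi\ne\emptyset$. By the way $H_\xi$ was chosen, $Y_\xi$
meets every non-empty $G_\kappa$-subset of $K_\xi$. In particular, $Y_\xi\cap H_\alpha$ is dense in
$H_\alpha$. Theorem \ref{tm:pi}, applied to $H_\alpha$, gives a point $x_\alpha$ with
$\pi\chi(x_\alpha,H_\alpha)\le\kappa$. For each such $\xi$, pick a point of $Y_\xi$ in each member of a
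fixed local $\pi$-base of size at most $\kappa$ at $x_\alpha$ in $H_\alpha$. The points picked form a
set $S_\alpha\in[H_\alpha]^{\le\kappa}$ such that
\begin{equation}\label{eq:three}
x_\alpha\in\overline{S_\alpha\cap Y_\xi}\quad\text{whenever }\xi\le\alpha
\text{ and }Y_\xi\cap H_\xi\ne\emptyset.
\end{equation}

Now take $p\in\bigcap_{\alpha<\kappa^+}\overline{\{x_\beta:\alpha\le\beta<\kappa^+\}}$, and take $\xi$
with $p\in Y_\xi$. The point $p$ lies in every $H_\alpha$, so $Y_\xi\cap H_\xi\ne\emptyset$. By
\eqref{eq:three}, $p$ is in the closure of $Y_\xi\cap\bigcup_{\beta<\kappa^+}S_\beta$. Since
$t(Y_\xi)\le\kappa$, it follows that $p\in\overline{\bigcup_{\beta<\alpha}S_\beta}$ for some
$\alpha<\kappa^+$. This contradicts $p\in H_\alpha\subset K_\alpha$.
\end{proof}

It remains to carry the conclusions of Theorems \ref{tm:pi} and \ref{tm:sub} over to all points of a
power homogeneous compactum. Part (b) below is due to Arhangel'skii, van Mill and Ridderbos
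\cite{AMR}. Part (a) is in the same spirit and may well be known. We prove both.

\begin{theorem}\label{tm:transfer}
Let $X$ be a power homogeneous compactum.
\begin{enumerate}
\item[(a)] If $E=\{w\in X:\pi\chi(w,X)\le\kappa\}$ is dense in $X$, then $E=X$.
\item[(b)] If $\pi\chi(X)\le\kappa$ and $X$ has a non-empty $\kappa$-subseparable $G_\kappa$-set, then
every point of $X$ lies in such a set.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X^\nu$ be homogeneous, where $\nu\ge1$. By a \emph{box} we mean a set $O=\prod_{i<\nu}O_i$ such
that the $O_i$ are non-empty open subsets of $X$ and $\supp O=\{i:O_i\ne X\}$ is finite.

Fix $x\in X$. In case (a) pick $a\in E$. In case (b) fix a non-empty $G_\kappa$-set $H$ and a set
$S\in[X]^{\le\kappa}$ with $H\subset\overline S$, and pick $a\in H$. Let $\bar a\in X^\nu$ be the
constant function with value $a$. Choose a homeomorphism $h$ of $X^\nu$ with $h(\bar a)(0)=x$, and put
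$\varphi(z)=h(z)(0)$. Then $\varphi:X^\nu\to X$ is continuous and open, and $\varphi(\bar a)=x$.

Let $N$ be an elementary submodel of a sufficiently large $H(\theta)$ with $|N|=\kappa$ and
$\kappa+1\subset N$, containing $X$, its topology, $\nu$, $a$, $\varphi$ and, in case (b), $S$.
Elements of $N$ of size at most $\kappa$ are subsets of $N$. In particular:
\begin{enumerate}
\item[$(*)$] if $w\in X\cap N$ and $\pi\chi(w,X)\le\kappa$, then every neighborhood of $w$ includes a
non-empty open set that belongs to $N$.
\end{enumerate}

(a) We show that the non-empty open subsets of $X$ belonging to $N$ form a local $\pi$-base at $x$.
Let $W$ be an open neighborhood of $x$, and choose a box $O$ with $\bar a\in O$ and
$\varphi[\overline O]\subset W$. For $i\in N\cap\supp O$ use $(*)$, with $w=a$, to pick a non-empty
open set $U_i\in N$ with $U_i\subset O_i$. For all other $i$ put $U_i=X$. The resulting box $U$ belongs
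to $N$, and so does
\[
P=\bigl\{y\in\overline U:|\{i<\nu:y(i)\ne a\}|\le\kappa\bigr\}.
\]
The set $P$ is dense in $\overline U$, and it includes the closure of each of its subsets of size at
most $\kappa$.

As $\varphi[U]$ is open and non-empty, it contains a point $w\in E$. Take a local $\pi$-base at $w$ of
size at most $\kappa$ whose members are included in $\varphi[U]$. Each of these members meets
$\varphi[P]$, so there is $Q\in[P]^{\le\kappa}$ with $w\in\overline{\varphi[Q]}$. By compactness,
$\overline{\varphi[Q]}=\varphi[\overline Q]\subset\varphi[P]$. Thus some $y\in P$ satisfies
$\varphi(y)\in E$, and by elementarity we may take $y\in N$.

Then $\{i:y(i)\ne a\}\subset N$. So $y(i)=a\in O_i$ for $i\in\supp O\setminus N$, while
$y(i)\in\overline{U_i}\subset\overline{O_i}$ for $i\in N\cap\supp O$. Hence $y\in\overline O$ and
$\varphi(y)\in W\cap E\cap N$. By $(*)$, the set $W$ includes a non-empty open set from $N$, as
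required.

(b) The set
\[
G=\{z\in X^\nu: z(i)\in H\text{ for all } i\in\nu\cap N\}
\]
is a $G_\kappa$-set containing $\bar a$. We claim that $\varphi[G]\subset\overline{X\cap N}$. Otherwise
there are $z\in G$ and disjoint open sets $W,W'$ with $\overline{X\cap N}\subset W$ and
$\varphi(z)\in W'$. Choose a box $O$ with $z\in O$ and $\varphi[O]\subset W'$. If $i\in N\cap\supp O$,
then $z(i)\in\overline S$, so $O_i$ contains a point of $S\subset N$. By $(*)$ it includes a non-empty
open set $U_i\in N$. Putting $U_i=X$ for all other $i$, we get a box $U\in N$.

Pick $u\in U\cap N$. Then $\varphi(u)\in X\cap N\subset W$, so $W\cap\varphi[U]$ is a neighborhood of
$\varphi(u)$. By $(*)$ it includes a non-empty open set $V\in N$. The open set $U\cap\varphi^{-1}[V]$
is non-empty and belongs to $N$, hence it includes a box $B\in N$. Note that $\supp B\subset N$. Thus
$B_i=X$ for $i\in\supp O\setminus N$, and $B_i\subset U_i\subset O_i$ for $i\in N\cap\supp O$. It
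follows that $B\cap O\ne\emptyset$. But $\varphi$ maps $B\cap O$ into $W\cap W'=\emptyset$, and this
contradiction proves the claim.

For $w\in X$ let $e(w)\in X^\nu$ be obtained from $h(\bar a)$ by changing its value at $0$ to $w$. The
map $e$ is continuous, so $G'=e^{-1}[h[G]]$ is a $G_\kappa$-set in $X$, and it contains $x$. Moreover
$G'\subset\varphi[G]\subset\overline{X\cap N}$, so $G'$ is $\kappa$-subseparable.
\end{proof}

For the last step we quote a theorem of Ridderbos \cite{R}: every power homogeneous $T_2$ space $X$
satisfies $|X|\le d(X)^{\pi\chi(X)}$.

\begin{theorem}\label{tm:ph}
If a power homogeneous compactum $X$ is a union of at most $\kappa^+$ subspaces of tightness at most
$\kappa$, then $\pi\chi(X)\le\kappa$ and $|X|\le 2^\kappa$.
\end{theorem}

\begin{proof}
Theorems \ref{tm:pi} and \ref{tm:transfer}(a) give $\pi\chi(X)\le\kappa$. By Theorems \ref{tm:sub} and
\ref{tm:transfer}(b), the $\kappa$-subseparable $G_\kappa$-sets cover $X$, and by Theorem \ref{tm:L} at
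most $2^\kappa$ of them suffice. Hence $d(X)\le 2^\kappa$, and Ridderbos' inequality yields
$|X|\le(2^\kappa)^\kappa=2^\kappa$.
\end{proof}

Under GCH we have $2^\kappa=\kappa^+$, so the theorem applies to any cover that witnesses
$wt(X)=\kappa$. In that case the inequality of \cite{BC} extends to power homogeneous compacta, and
its factor $\pi\chi(X)$ can be dropped.

\begin{corollary}
GCH implies that $|X|\le 2^{wt(X)}$ for every power homogeneous compactum $X$.
\end{corollary}

\end{document}
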